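\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\bf\large Singularities of the fractional Emden-Fowler equation\\[1mm] via the maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the classification, due to Chen and V\'eron, of the nonnegative solutions of
$$\Ds v+v^p=0\ \text{ in }\Omega\setminus\{0\},\qquad v=0\ \text{ in }\R^N\setminus\Omega,$$
for all $0<s<1$ and $p>1$. The proof takes place in $\R^N$ and consists in evaluating $\Ds$ at maximum points. It uses no extension, blow-up argument, Harnack inequality or B\^ocher theorem.
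\end{abstract}

\noindent{\it AMS Subject Classification:} 35B40, 35B50, 35J61, 35R11.

\noindent{\it Keywords:} Fractional Laplacian; Isolated singularity; Absorption; Comparison principle.

\tableofcontents

\section{Introduction}

The isolated singularities of nonnegative solutions of $-\Delta v+v^p=0$ have been understood since the early eighties. Brezis and V\'eron \cite{BV} showed that they are removable if $p\ge\frac N{N-2}$. For $1<p<\frac N{N-2}$, V\'eron \cite{Ve} found that a singular solution behaves like a multiple of $|x|^{2-N}$ (weak singularity) or of $|x|^{-2/(p-1)}$ (strong singularity).

The fractional counterpart is the problem
\begin{equation}\label{E}
\Ds v+v^p=0\ \text{ in }\Omega\setminus\{0\},\qquad v=0\ \text{ in }\Omega^c,
\end{equation}
where $0<s<1$, $N>2s$, $p>1$ and
$$\Ds v(x)=c_{N,s}\,{\rm p.v.}\!\int_{\R^N}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy .$$
Here $\Omega\subset\R^N$ is a bounded regular domain containing $0$; an exterior cone condition is enough. A {\it solution} is a function $v\in C(\R^N\setminus\{0\})\cap L^1(\R^N)$ which vanishes in $\Omega^c$ and satisfies the equation in $\mathcal D'(\Omega\setminus\{0\})$. This includes the classical solutions. Apart from the integrability needed to define $\Ds v$, nothing is assumed at the origin. Continuity across $\partial\Omega$ excludes the boundary blow-up solutions of \cite{CFQ}.

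For $p<\frac N{N-2s}$ and $k\ge0$, Chen and V\'eron \cite{CV1} obtained a unique weak solution $v_k$ of
\begin{equation}\label{Ek}
\Ds v+v^p=k\delta_0\ \text{ in }\Omega,\qquad v=0\ \text{ in }\Omega^c .
\end{equation}
In \cite{CV0} they constructed a strongly singular solution for $1+\frac{2s}N<p<\frac N{N-2s}$, and proved that it is the only solution comparable to $|x|^{-2s/(p-1)}$ near $0$. The limit $v_\infty=\lim_{k\to\infty}v_k$ was studied in \cite{CV2,CY}. The full classification was reached in \cite{CV3}, as the concluding Theorem G of that paper. It is the result we prove here.\medskip

\noindent{\bf Theorem A} {\it Let $s\in(0,1)$ and $p>1$. The set of nonnegative solutions of \eqref{E} is\smallskip

\noindent 1- $\{v_k\}_{k\ge0}$ if $1<p\le1+\frac{2s}N$;\smallskip

\noindent 2- $\{v_k\}_{k\ge0}\cup\{v_\infty\}$ if $1+\frac{2s}N<p<\frac N{N-2s}$;\smallskip

\noindent 3- $\{0\}$ if $p\ge\frac N{N-2s}$.}\medskip

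Throughout we write
$$a=N-2s,\qquad\beta=\frac{2s}{p-1},$$
so that the three cases are $\beta\ge N$, $a<\beta<N$ and $\beta\le a$.

The proof in \cite{CV3} gets its upper bound by blowing up the Caffarelli-Silvestre extension \cite{CS1}, with the help of a Harnack inequality, a trace theorem and a Liouville theorem. It also relies on the fractional B\^ocher theorem \cite{LWX}, the stability theory for measure data \cite{CV1}, the analysis of $v_\infty$ in the whole space \cite{CY}, a comparison principle for fractional Hardy operators \cite{CW} and, when $p=\frac N{N-2s}$, logarithmic barriers \cite{CH}. We replace these tools by two statements.\smallskip

\noindent(i) If $\beta<N$, a supersolution which is at least $c|x|^{-\beta}$ for some $c>0$, however small, lies above every subsolution (Proposition \ref{strong}).\smallskip

\noindent(ii) If $\beta>a$, a nonnegative solution either is one of the $v_k$ or lies above all of them (Proposition \ref{dich}).\smallskip

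\noindent By scaling, $v_\infty\ge c|x|^{-\beta}$ near $0$. Case 1 then follows from (ii), because $|x|^{-\beta}$ is not integrable. Case 2 follows from (ii) and (i). Case 3, endpoint included, is (i) applied to $\e|x|^{-\beta}$. We quote only the linear facts listed in Section 2.1, and we reprove the existence of $v_k$ and $v_\infty$.

Several of the devices have earlier sources. The touching argument of Lemma \ref{rough} is adapted from the local boundedness estimate of Caffarelli and Silvestre \cite{CS2}. Using the integral of a function over a distant set as a source term is the mechanism of the nonlocal weak Harnack inequality, see \cite{RS2}, and it also appears in \cite{CV2}. Proving uniqueness by improving the ratio of two solutions goes back at least to Marcus and V\'eron \cite{MV}. For \eqref{E} this was done in \cite{CV0}, by an iteration and under two-sided bounds; that is the closest precedent of (i). The barrier $W$ in Section 4.2 is also taken from \cite{CV0}. Subtracting the largest admissible model solution, as we do for (ii), is familiar from elementary proofs of B\^ocher's theorem, cf.\ \cite{ABR}.

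The proof also yields the asymptotics of the solutions. The same method gives the removability result for the opposite sign \cite[Theorem F]{CV3}, without excluding $p=\frac{N+2s}{N-2s}$.\medskip

\noindent{\bf Theorem B} {\it Let $p>\frac N{N-2s}$ and let $v\ge0$ solve \eqref{E} with $v^p$ replaced by $-v^p$. If $|x|^\beta v(x)\to0$ as $x\to0$, then $v$ extends to a smooth function in $\Omega$.}\medskip

The results of \cite{CV3} on self-similar solutions, and on limit sets for signed solutions or for the Lane-Emden sign, are not needed for Theorem A and are not reproved here.

Section 2 contains the linear background and the construction of $v_k$. Section 3 proves (i), and Section 4 proves (ii) and the two theorems.

\section{Preliminaries}

\subsection{Linear facts}

Let $L^1_s=L^1(\R^N,(1+|x|)^{-N-2s}dx)$, and let $\Phi(x)=C_{N,s}|x|^{-a}$ be the fundamental solution of $\Ds$. We use the following standard results.\medskip

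\noindent{\bf (L1)} {\it Powers} \cite{La,CW}. For $0<\gamma<N$ and $x\ne0$,
$$\Ds|x|^{-\gamma}=\lambda(\gamma)|x|^{-\gamma-2s},\qquad
\lambda(\gamma)=2^{2s}\frac{\Gamma(\frac{N-\gamma}2)\Gamma(\frac{\gamma+2s}2)}{\Gamma(\frac\gamma2)\Gamma(\frac{a-\gamma}2)} .$$
Thus $\lambda(\gamma)$ has the sign of $a-\gamma$.\medskip

\noindent{\bf (L2)} {\it Green function} \cite{La}. The Green function of $\Omega$ satisfies $0<G(x,y)\le\Phi(x-y)$ in $\Omega\times\Omega$. For $y\in\Omega$, the function $G(\cdot,y)$ is continuous in $\R^N\setminus\{y\}$, vanishes in $\Omega^c$ and solves $\Ds G(\cdot,y)=\delta_y$ in $\mathcal D'(\Omega)$. The difference $\Phi-G(\cdot,0)$ is bounded. Consequently, if $|f|\le C|x|^{-m}$ with $m<N$, then $\G[f]=\int_\Omega G(\cdot,y)f(y)dy$ solves $\Ds\G[f]=f$ in $\mathcal D'(\Omega)$ and is continuous in $\R^N\setminus\{0\}$. It is continuous in $\R^N$ if $m<2s$.\medskip

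\noindent{\bf (L3)} {\it Interior regularity} \cite{Si,RS1}. Let $u\in L^1_s$ and $\Ds u=f$ in $\mathcal D'(D)$, with $u$ and $f$ locally bounded in the open set $D$. Then $u$ is locally H\"older continuous in $D$, with estimates depending only on these local bounds and on $\|u\|_{L^1_s}$. If $f\in C^\alpha_{loc}(D)$, with $\alpha>0$ and $\alpha,2s+\alpha\notin\mathbb N$, then $u\in C^{2s+\alpha}_{loc}(D)$ and the equation holds pointwise.\medskip

In particular, solutions of \eqref{E} satisfy the equation at every point of $\Omega\setminus\{0\}$. We fix a smooth function $\eta$ with $0\le\eta\le1$, equal to $1$ in $B_1$ and supported in $B_2$, and set $\eta_r(x)=\eta(x/r)$.

\subsection{The maximum principle}

\begin{lemma}\label{max}
Let $f\in C(\R^N\setminus\{0\})\cap L^1_s$ be positive somewhere, and nonpositive in $\Omega^c$ and in $B_r\setminus\{0\}$ for some $r>0$. Then $f$ attains its maximum at some $x_0\in\Omega\setminus\{0\}$. If $\Ds f(x_0)$ exists, then
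\begin{equation}\label{tail}
\Ds f(x_0)>\frac{c_{N,s}}{(r+|x_0|)^{N+2s}}\int_{B_r}|f|\,dy\ \ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The maximum is attained on the compact set $\overline\Omega\setminus B_r$, and it is positive. The integrand defining $\Ds f(x_0)$ is nonnegative. For $y\in B_r$ we have $f(x_0)-f(y)>|f(y)|$ and $|x_0-y|\le r+|x_0|$.
\end{proof}

Let $u$ and $v$ be nonnegative functions in $C(\R^N\setminus\{0\})\cap L^1_s$. We call $u$ a {\it subsolution} if $u=0$ in $\Omega^c$ and $\Ds u+u^p\le0$ at each point $x\neq0$ where $u>0$. We call $v$ a {\it supersolution} if $\Ds v+v^p\ge0$ at each point of $\Omega\setminus\{0\}$. Adding a nonnegative constant or a nonnegative multiple of $\Phi$ to a supersolution gives a supersolution.

\begin{lemma}\label{weak}
If $u$ is a subsolution, $v$ is a supersolution and $\limsup_{x\to0}(u-v)/\Phi\le0$, then $u\le v$.
\end{lemma}

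\begin{proof}
Otherwise Lemma \ref{max} applies to $f=u-v-\e\Phi$ for small $\e>0$. At the maximum point $u>v$, and $0<\Ds f\le v^p-u^p<0$.
\end{proof}

\subsection{Solutions with a Dirac mass}

\begin{proposition}\label{dirac}
Let $1<p<\frac N{N-2s}$. For each $k\ge0$ there is a unique nonnegative solution $v_k$ of \eqref{E} such that $v_k/\Phi\to k$ at $0$. It is the weak solution of \eqref{Ek}, that is, $v_k=kG(\cdot,0)-\G[v_k^p]$. Moreover
\begin{equation}\label{mono}
v_k\le v_l\le v_k+(l-k)\Phi\qquad\text{for }0\le k\le l,
\end{equation}
and there is $c>0$ such that $v_\infty=\sup_kv_k$ satisfies
\begin{equation}\label{low}
v_\infty(x)\ge c|x|^{-\beta}\qquad\text{for small }x\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness and \eqref{mono} follow from Lemma \ref{weak}, and $v_0=0$. Let $k>0$. As $ap<N$, we have $\Phi\in L^p(\Omega)$ and we can choose $\theta\in(0,a)$ with $ap\le\theta+2s$. By homogeneity,
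$$\G[\Phi^p](x)\le C\int_{\R^N}|x-y|^{-a}|y|^{-\theta-2s}dy=C'|x|^{-\theta}=o(\Phi(x))\quad\text{as }x\to0.$$
The map $w\mapsto(kG(\cdot,0)-\G[w^p])_+$ sends $\{w\in L^p(\Omega):0\le w\le k\Phi\}$ into itself. It is continuous and has relatively compact range, by (L3) and dominated convergence. Let $w$ be a fixed point given by Schauder's theorem, and put $z=kG(\cdot,0)-\G[w^p]$. Then $z/\Phi\to k$ at $0$ and $\Ds z=-z_+^p$ in $\Omega\setminus\{0\}$. Lemma \ref{max} applied to $-z$ shows that $z\ge0$. Hence $v_k=z=w$ is the required solution.

For small $R>0$ we have $R\Omega\subset\Omega$, so $R^{-\beta}v_1(x/R)$ is a subsolution. By Lemma \ref{weak} it is at most $v_k$, with $k=R^{a-\beta}$. Fix $r_0$ such that $v_1\ge1$ on $\partial B_{r_0}$. The choice $R=|x|/r_0$ gives $v_\infty(x)\ge(r_0/|x|)^\beta$.
\end{proof}

\section{A priori estimates}

In this section $p>1+\frac{2s}N$, that is, $\frac{N+2s}p<N$.

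\subsection{A first upper bound}

We do not aim at the sharp exponent yet. Any exponent below $N$ will do.

\begin{lemma}\label{rough}
Every subsolution $u$ satisfies $u(x)\le C|x|^{-m}$, where $m=\frac{N+2s}p$ and $C$ may depend on $u$.
\end{lemma}

\begin{proof}
For $r>0$ let $M=\max_{|x|\ge r}(|x|-r)^mu(x)$. It suffices to bound $M$ independently of $r$. Suppose that $M>0$ is attained at $x_0$, and set $d=|x_0|-r$ and $h(y)=(|y|-r)^{-m}$. In $B_{d/2}(x_0)$ we have $|D^2h|\le Cd^{-m-2}$ and $u\le Mh$, with equality at $x_0$. Splitting the integral defining $\Ds u(x_0)$ into this ball and its complement, we get
$$M^pd^{-N-2s}=u(x_0)^p\le-\Ds u(x_0)\le CMd^{-m-2s}+Cd^{-N-2s}\|u\|_{L^1}.$$
Since $m<N$ and $d\le\operatorname{diam}\Omega$, it follows that $M^p\le C(M+\|u\|_{L^1})$, with $C$ independent of $r$. As $p>1$, this bounds $M$.
\end{proof}

\subsection{Comparison with strongly singular supersolutions}

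\begin{proposition}\label{strong}
Let $v$ be a supersolution such that $v\ge c|x|^{-\beta}$ in $\Omega\setminus\{0\}$ for some $c>0$. Then $u\le v$ for every subsolution $u$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(\frac{N+2s}p,N)$ and set $\Lambda=c^{1-p}|\lambda(\gamma)|$, so that
$$|\lambda(\gamma)|\,|x|^{-2s}\le\Lambda v^{p-1}\quad\text{in }\Omega\setminus\{0\}.$$
Suppose that $T=\sup_{\Omega\setminus\{0\}}u/v\in(1,\infty]$, and let $1<t<T$. For small $\e>0$ the function
$$f=u-tv-\e|x|^{-\gamma}$$
is positive somewhere. It is negative in $\Omega^c$ and, by Lemma \ref{rough}, near $0$. At its maximum point $x_0$ we have $\e|x_0|^{-\gamma}<u-tv$, and therefore
$$0<\Ds f\le tv^p-u^p+\e|\lambda(\gamma)|\,|x_0|^{-\gamma-2s}\le tv^p-u^p+\Lambda v^{p-1}(u-tv).$$
Dividing by $uv^{p-1}$ and writing $q=u(x_0)/v(x_0)$, we obtain $q^{p-1}-t/q\le\Lambda(1-t/q)$. Since $t<q\le T$, this implies
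$$t^{p-1}-1\le\Lambda\Big(1-\frac tT\Big).$$
Now let $t\uparrow T$. If $T=\infty$, the left-hand side is unbounded and the right-hand side equals $\Lambda$. If $T<\infty$, we get $T^{p-1}\le1$. Both cases are contradictory.
\end{proof}

\section{Singularity of solutions}

\subsection{A dichotomy}

\begin{proposition}\label{dich}
Let $1<p<\frac N{N-2s}$ and let $v$ be a nonnegative solution of \eqref{E}. Then either $v\ge v_\infty$, or $v=v_k$ for some $k\in[0,\infty)$.
\end{proposition}

\begin{proof}
Assume that $v\ge v_\infty$ fails. By \eqref{mono} there is a largest $k\in[0,\infty)$ such that $v_k\le v$. Put $w=v-v_k\ge0$.\smallskip

\noindent{\it Step 1: we show that $r^{-2s}\int_{B_r}w\,dx\to0$ as $r\to0$.}
Away from the origin, $\Ds(\eta\Phi)=-\Ds((1-\eta)\Phi)$ is bounded. It is $O(|x|^{-N-2s})$ at infinity, since $\eta\Phi$ is integrable with compact support. By scaling,
\begin{equation}\label{cut}
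|\Ds(\eta_r\Phi)(x)|\le\frac{Cr^{2s}}{(r+|x|)^{N+2s}}\qquad\text{for }x\ne0 .
\end{equation}
Let $\e>0$ and consider
$$f=v_{k+\e}-v-\e\eta_r\Phi .$$
By the maximality of $k$, the function $f$ is positive somewhere for all small $r$. It is nonpositive in $\Omega^c$, and \eqref{mono} gives $f\le-w\le0$ in $B_r\setminus\{0\}$. At its maximum point $x_0$ we have $v_{k+\e}>v$, hence $\Ds(v_{k+\e}-v)<0$. Thus \eqref{tail} and \eqref{cut} yield
$$\frac{c_{N,s}}{(r+|x_0|)^{N+2s}}\int_{B_r}w\,dy\le\Ds f(x_0)\le\frac{C\e r^{2s}}{(r+|x_0|)^{N+2s}} .$$
The factors containing $x_0$ cancel, and $C$ depends on neither $r$ nor $\e$. The claim follows.\smallskip

\noindent{\it Step 2: we show that $w=0$.}
We have $\Ds w=v_k^p-v^p\le0$ in $\mathcal D'(\Omega\setminus\{0\})$. Let $w_r$ be the convolution of $w$ with a standard mollifier supported in $B_r$. By Step 1 and by the continuity of $w$ across $\partial\Omega$, there are positive numbers $\e_r$, tending to $0$ with $r$, such that
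$$w_r\le Cr^{-N}\!\int_{B_{2r}}\!w\,dy\le\e_r\Phi\ \text{ if }0<|x|\le r,\qquad w_r\le\e_r\ \text{ if }\dist(x,\Omega^c)\le r .$$
At all other points $x\ne0$ we have $\Ds w_r\le0$. By Lemma \ref{max}, the function $w_r-\e_r(\Phi+1)$ is nowhere positive. Letting $r\to0$ gives $w=0$.
\end{proof}

\subsection{Classification for the Emden-Fowler equation}

\noindent{\bf Proof of Theorem A.} For $p<\frac N{N-2s}$ each $v_k$ is a solution, by Proposition \ref{dirac}. Let $v$ be any nonnegative solution.\smallskip

\noindent{\it Part 1: $\beta\ge N$.} By \eqref{low}, $v_\infty$ is not integrable, whereas $v$ is. So $v\ge v_\infty$ is impossible, and Proposition \ref{dich} gives $v=v_k$ for some $k$.\smallskip

\noindent{\it Part 2: $a<\beta<N$.} We first check that $v_\infty$ is a solution. By (L1), the function
$$U(x)=|\lambda(\beta)|^{\frac1{p-1}}|x|^{-\beta}$$
solves $\Ds U+U^p=0$ in $\R^N\setminus\{0\}$. Fix $\delta>0$ with $\overline B_{2\delta}\subset\Omega$. In $B_\delta\setminus\{0\}$ we have $\Ds(\eta_\delta U)\ge\Ds U=-(\eta_\delta U)^p$, and outside $B_\delta$ the function $\Ds(\eta_\delta U)$ is bounded. Hence $W=\eta_\delta U+A\,\G[1]$ is a supersolution for a large constant $A$. Since $\beta>a$, Lemma \ref{weak} gives $v_k\le W$ for all $k$. Now $W$ is integrable, continuous in $\R^N\setminus\{0\}$ and zero in $\Omega^c$. By dominated convergence and (L3), $v_\infty$ is a solution of \eqref{E}.

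If $v$ is not one of the $v_k$, then $v\ge v_\infty$ by Proposition \ref{dich}. For each $\e>0$, \eqref{low} shows that the supersolution $v_\infty+\e$ is at least $c_\e|x|^{-\beta}$ in $\Omega\setminus\{0\}$, for some $c_\e>0$. Proposition \ref{strong} gives $v\le v_\infty+\e$. Therefore $v=v_\infty$.\smallskip

\noindent{\it Part 3: $\beta\le a$.} Here $\lambda(\beta)\ge0$, so $\e|x|^{-\beta}$ is a supersolution for every $\e>0$. Proposition \ref{strong} gives $v\le\e|x|^{-\beta}$. Therefore $v=0$.\qed\medskip

\noindent{\bf Remark.} In case 2, let $M=\sup_{\Omega^c}U$. Then $(U-M)_+$ is a subsolution, and Proposition \ref{strong}, applied with the supersolutions $v_\infty+\e$ and $U$, gives
$$U-M\le v_\infty\le U .$$
These bounds, and the bound $v_k\le k\Phi$, are preserved by the Poisson operator $\mathbb P_s$ of \cite{CS1}, which is positive, preserves constants and commutes with dilations. Thus, as $\rho\to0$, the function $\rho^\beta\,\mathbb P_s[v](\rho\,\cdot)$ converges uniformly on the upper unit half-sphere of $\R^{N+1}$. The limit is $0$ if $v=v_k$, and it is the self-similar profile $\mathbb P_s[U]$ if $v=v_\infty$. This is the convergence which \cite{CV3} obtains, for nonnegative solutions of \eqref{E}, by an energy method.\medskip

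\noindent{\bf Remark.} If $v$ is a signed solution, with $v^p$ read as $|v|^{p-1}v$, then its positive and negative parts are subsolutions. Proposition \ref{strong} therefore gives $|v|\le U$ in case 2, and $v=0$ in case 3.

\subsection{Removable singularities for the Lane-Emden equation}

\noindent{\bf Proof of Theorem B.} We may assume that $v\not\equiv0$. Fix $0<\theta<\min\{a,\frac{2s}p\}$. Since $\beta<a$, the number $\kappa=\min\{\lambda(\theta),\lambda(\beta)\}$ is positive. For $\e>0$ the function $h=|x|^{-\theta}+\e|x|^{-\beta}$ satisfies $\Ds h\ge\kappa|x|^{-2s}h$. The ratio $v/h$ tends to $0$ at the origin, so it attains its maximum $M>0$ at some $x_0\in\Omega\setminus\{0\}$. There $v-Mh$ has a global maximum, and
$$v(x_0)^p=\Ds v(x_0)\ge M\Ds h(x_0)\ge\kappa|x_0|^{-2s}v(x_0).$$
Thus $|x_0|^\beta v(x_0)\ge\kappa^{1/(p-1)}$. By hypothesis this forces $|x_0|\ge r_0$, with $r_0>0$ independent of $\e$. Hence $M\le\max_{|x|\ge r_0}|x|^\theta v(x)$, and letting $\e\to0$ we find $v\le C|x|^{-\theta}$.

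Since $p\theta<2s$, the function $\G[v^p]$ is continuous in $\R^N$. Lemma \ref{max} applied to $\pm(v-\G[v^p])-\e\Phi$ shows that $v=\G[v^p]$. So $v$ extends to a continuous positive solution in $\Omega$, and it is smooth there by repeated use of (L3).\qed

\subsection*{An open problem}

Proposition \ref{dich} depends on the order between $v$ and the $v_k$. Can one describe by a similar argument the sign-changing solutions of \eqref{E} when $1<p<\frac N{N-2s}$?

\end{document}
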